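\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SM}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\title[Parallel vector fields on compact lcK manifolds]{Parallel vector fields on compact lcK manifolds: a proof without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moroianu's theorem that a compact locally conformally K\"ahler manifold with a non-trivial parallel vector field is either Vaisman, or globally conformally K\"ahler and covered by an explicit warped product. The proof rests on Cartan's formula, one integration by parts and a comparison of volumes. It is valid in every complex dimension $n\ge2$.
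\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,g,J)$ of complex dimension $n\ge 2$ is called locally conformally K\"ahler (lcK) if its fundamental form $\Omega$ satisfies $\dd\Omega=\theta\wedge\Omega$ for a closed $1$-form $\theta$, the Lee form, cf.\ \cite{do}. Each local primitive $f$ of $\theta$ gives a local K\"ahler metric $e^{-f}g$. When $\theta$ has a global primitive, $M$ is said to be globally conformally K\"ahler. When $\theta$ is non-zero and parallel, as on the Hopf manifold $\SM^1\times\SM^{2n-1}$, it is said to be {\em Vaisman}.

A Vaisman manifold has a parallel vector field by definition, so one may ask: {\em Which other compact lcK manifolds have one?} For $n>2$ the answer was found by Moroianu \cite{mo}. They are all globally conformally K\"ahler, and their universal cover is a warped product of $\R^2$ with a K\"ahler manifold (Theorem \ref{main} below).

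The proof in \cite{mo} has two substantial parts. The first is a long computation, based on the identity $R_{V,X}=0$ for the parallel field $V$, which shows that $\theta$ lies in the plane spanned by $V^\flat$ and $(JV)^\flat$. The second proves the exactness of $\theta$ in the non-Vaisman case, by applying the Banach fixed point theorem to the action of the fundamental group. Madani, Moroianu and Pilca \cite{mmp} shortened the first part, and extended the theorem to $n=2$, by computing the action of the curvature tensor on $J$ and integrating a contraction of the resulting formula. See also the account in \cite{ov}, and the recent analogue for Gauduchon connections due to Moroianu and Perri \cite{mpe}.

The present note replaces both parts by arguments of a few lines, in which no curvature tensor or covariant derivative is computed. The main idea is to prove first that $V$ is {\em holomorphic}. The $2$-form $\cL_V\Omega$ is $J$-anti-invariant because $V$ is Killing, and $\dd(JV)^\flat$ is $J$-invariant because $V^\flat$ is closed. These forms are therefore orthogonal, and one integration by parts turns their orthogonality into $\cL_V\Omega=0$. The shape of the Lee form follows at once. Its exactness comes from the fact that a diffeomorphism of a compact manifold cannot multiply the volume form by a positive constant other than $1$.

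We keep from \cite{mo} the functions $a$ and $b$, the division into two cases, and the intermediate conclusions of Lemmas \ref{lee}--\ref{exact}, but we assume no result from the papers above. Lemma \ref{hol} is in the spirit of the classical fact that Killing fields on compact K\"ahler manifolds are holomorphic. On lcK manifolds that fact has exceptions; Moroianu and Pilca \cite{mpi} proved it when the K\"ahler cover is neither flat nor hyperk\"ahler, using a deep theorem of Kourganoff. Their result is not needed here.

\section{Some preliminaries on lcK manifolds}

Let $(M,g,J)$ be a connected lcK manifold of complex dimension $n\ge2$, with $\Omega:=g(J\cdot,\cdot)$ and
\begin{equation}\label{lck}
\dd\Omega=\theta\wedge\Omega,\qquad \dd\theta=0.
\end{equation}
The exterior product with $\Omega$ is injective on $1$-forms, so $\Omega$ determines $\theta$. We let $J$ act on $1$-forms by $J(X^\flat):=(JX)^\flat$. The scalar product of $2$-forms is the usual one, for which $\la\sigma,X^\flat\wedge Y^\flat\ra=\sigma(X,Y)$, and $\delta=-*\dd\,*$ is the formal adjoint of $\dd$. The identities $(n-1)!*\Omega=\Omega^{n-1}$ and $*(\theta\wedge\Omega^{n-1})=(n-1)!\,J\theta$, together with \eqref{lck}, give the standard formula
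\begin{equation}\label{delta}
\delta\Omega=(1-n)J\theta.
\end{equation}

A $2$-form $\sigma$ is {\em $J$-invariant} if $\sigma(J\cdot,J\cdot)=\sigma$. It is {\em $J$-anti-invariant} if $\sigma(J\cdot,J\cdot)=-\sigma$, or equivalently $\sigma(J\cdot,\cdot)=\sigma(\cdot,J\cdot)$. Forms of these two kinds are pointwise orthogonal. We shall use four elementary facts, which hold on every Hermitian manifold.

\begin{enumerate}
\item[(A)] If $\alpha$ is a closed $1$-form, then $\dd(J\alpha)$ is $J$-invariant. Indeed, locally $\alpha=\dd f$ and $\dd(J\dd f)=2i\partial\bar\partial f$.
\item[(B)] If $X$ is Killing, then $\cL_X\Omega=g((\cL_XJ)\cdot,\cdot)$. This form is $J$-anti-invariant, because $\cL_XJ$ anti-commutes with $J$.
\item[(C)] If $X$ is Killing and $M$ is compact, then $\cL_X$ is skew-adjoint for the $L^2$ product of forms, because the flow of $X$ preserves this product.
\item[(D)] If $X$ is holomorphic, that is $\cL_XJ=0$, then $[X,JX]=0$. Moreover $JX$ is holomorphic, since $\cL_{JX}J=J\circ\cL_XJ$ by the integrability of $J$.
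\end{enumerate}

\section{Parallel vector fields on lcK manifolds}

In this section $M$ is compact and $V$ is a parallel vector field of unit length. In particular $V$ is Killing and $V^\flat$ is closed. We set
$$\xi:=V^\flat,\qquad \eta:=J\xi,\qquad a:=\theta(V),\qquad b:=\theta(JV),$$
so that $V\ip\Omega=\eta$ and $JV\ip\Omega=-\xi$. By (A), the form $\dd\eta$ is $J$-invariant. Cartan's formula and \eqref{lck} give
\begin{equation}\label{cartan}
\cL_V\Omega=\dd\eta+a\Omega+\eta\wedge\theta.
\end{equation}
The key step is the following.

\begin{lemma}\label{hol}
We have $\cL_V\Omega=0$. Consequently, $V$ is holomorphic.
\end{lemma}

\begin{proof}
By (B), the form $\sigma:=\cL_V\Omega$ is $J$-anti-invariant, hence orthogonal to $\dd\eta$ and to $\Omega$. Note also that $\cL_V\eta=\cL_V(V\ip\Omega)=V\ip\sigma$. The scalar product of \eqref{cartan} with $\sigma$ thus reads
$$|\sigma|^2=\la\sigma,\eta\wedge\theta\ra=\sigma(JV,\theta^\sharp)=\sigma(V,J\theta^\sharp)=\la\cL_V\eta,J\theta\ra.$$
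We integrate with respect to the Riemannian measure and use \eqref{delta} and (C):
$$(1-n)\int_M|\sigma|^2=\int_M\la\cL_V\eta,\delta\Omega\ra=\int_M\la\cL_V\dd\eta,\Omega\ra=-\int_M\la\dd\eta,\sigma\ra=0.$$
Hence $\sigma=0$, and $\cL_VJ=0$ by (B).
\end{proof}

\begin{lemma}\label{lee}
The function $a$ is constant, $\theta=a\xi+b\eta$, and $ab=0$.
\end{lemma}

\begin{proof}
The flow of $V$ preserves $\Omega$, so it preserves $\theta$, and $\dd a=\cL_V\theta=0$. By Lemma \ref{hol}, equation \eqref{cartan} becomes
\begin{equation}\label{deta}
\dd\eta=\theta\wedge\eta-a\Omega.
\end{equation}
This gives $V\ip\dd\eta=a\eta-a\eta=0$. As $\dd\eta$ is $J$-invariant, we also have
$$0=JV\ip\dd\eta=b\eta-\theta+a\xi,$$
which is the formula for $\theta$. Differentiating it and using \eqref{deta}, we get
$$0=\dd\theta=(\dd b+b\theta)\wedge\eta-ab\,\Omega.$$
Since $n\ge2$, at each point there is a unit vector $X$ orthogonal to $V$ and $JV$. Evaluation on the pair $(X,JX)$ gives $ab=0$.
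\end{proof}

There are now two possibilities for the constant $a$.

\smallskip
{\bf Case 1: $a\ne0$.} Then $b=0$ and $\theta=aV^\flat$, so $M$ is Vaisman.

\smallskip
{\bf Case 2: $a=0$.} Then $\theta=b\eta$, and $\dd\eta=0$ by \eqref{deta}. The next two lemmas deal with this case. Objects on $M$ and their lifts to the universal cover $\tilde M$ are denoted by the same symbols.

\begin{lemma}\label{split}
There are a complete simply connected K\"ahler manifold $(N,g_N,\Omega_N)$ of real dimension $2n-2$, a smooth function $c:\R\to\R$, and a diffeomorphism $\tilde M\simeq\R^2\times N$ under which $V=\partial_s$, $JV=\partial_t$ and
\begin{equation}\label{model}
\begin{gathered}
g=\dd s^2+\dd t^2+e^{2c(t)}g_N,\qquad \Omega=\dd s\wedge\dd t+e^{2c(t)}\Omega_N,\\
\theta=2c'(t)\,\dd t.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
On $\tilde M$ write $\xi=\dd s$ and $\eta=\dd t$, where $s$ and $t$ vanish at some base point. The set $N:=\{s=t=0\}$ is a closed submanifold with tangent spaces $\{V,JV\}^\perp$, hence a complex hypersurface. Let $g_N$ and $\Omega_N$ be the restrictions of $g$ and $\Omega$ to $N$. Since $\tilde M$ is complete, so is $N$.

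The flows $\varphi_u$ of $V$ and $\psi_v$ of $JV$ are complete, as $M$ is compact. By Lemma \ref{hol} and (D), they commute and preserve $J$. Moreover $\varphi_u\psi_v$ adds $(u,v)$ to $(s,t)$. Therefore
$$\R^2\times N\to\tilde M,\qquad (u,v,x)\mapsto\varphi_u\psi_v(x),$$
is a diffeomorphism, with inverse $p\mapsto(s(p),t(p),\varphi_{-s(p)}\psi_{-t(p)}(p))$. In particular $N$ is connected and simply connected. Under this identification $s,t$ are the coordinates of $\R^2=\C$, we have $V=\partial_s$ and $JV=\partial_t$, and $J$ is the product complex structure.

As $\theta=b\,\dd t$ is closed, $b$ is a function of $t$ only. Define $c$ by $2c'=b$ and $c(0)=0$, and put
$$\omega:=e^{-2c(t)}(\Omega-\dd s\wedge\dd t).$$
This form is closed by \eqref{lck}, and $\partial_s\ip\omega=\partial_t\ip\omega=0$. By Cartan's formula it is invariant under both flows, so it is the pull-back of its restriction to $N$, which is $\Omega_N$. Thus $\Omega_N$ is closed and $\Omega$ is as in \eqref{model}. The expression of $g=\Omega(\cdot,J\cdot)$ follows.
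\end{proof}

The deck group $\Gamma:=\pi_1(M)$ acts on $\R^2\times N$ and preserves all the tensors lifted from $M$. It remains to see that the primitive $2c(t)$ of $\theta$ descends to $M$.

\begin{lemma}\label{exact}
The function $c(t)$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$. Since $\gamma$ preserves $\eta=\dd t$, we have $t\circ\gamma=t+\tau$ for some $\tau\in\R$. Since it preserves $\theta=2c'(t)\,\dd t$, the difference $k:=c(t+\tau)-c(t)$ is constant. By \eqref{model},
$$\Omega^n=n\,e^{2(n-1)c(t)}\,\dd s\wedge\dd t\wedge\Omega_N^{n-1},$$
so the map $\psi_\tau(s,t,x)=(s,t+\tau,x)$ satisfies $\psi_\tau^*\Omega^n=e^{2(n-1)k}\Omega^n$. The same relation then holds on $M$, for the time $\tau$ flow of $JV$. This diffeomorphism does not change $\int_M\Omega^n\neq0$, whence $k=0$.
\end{proof}

Cases 1 and 2 cannot occur together: in the first $\theta$ has no zero, while in the second it is the differential of a function on a compact manifold. This completes the proof of the classification.

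\begin{theorem}[{\cite[Theorem 3.5]{mo} for $n>2$, \cite{mmp} for $n=2$}]\label{main}
Suppose that $V$ is a non-trivial parallel vector field on a compact connected lcK manifold $(M,g,J,\theta)$ of complex dimension $n\ge2$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\theta=\lambda V^\flat$ for some constant $\lambda\neq0$, and $M$ is Vaisman.
\item[(ii)] $M$ is globally conformally K\"ahler, and there is a diffeomorphism $M\simeq\Gamma\backslash(\R^2\times N)$ which identifies $(g,\Omega,\theta)$ with
$$\big(\dd s^2+\dd t^2+e^{2c(t)}g_N,\ \ \dd s\wedge\dd t+e^{2c(t)}\Omega_N,\ \ 2\,\dd c\big).$$
Here $(N,g_N,\Omega_N)$ is a complete simply connected K\"ahler manifold of real dimension $2n-2$, the function $c:\R\to\R$ is smooth, and $\Gamma$ is a discrete group acting freely, properly discontinuously and co-compactly on $\R^2\times N$. This action preserves the above metric and $2$-form, the vector fields $\partial_s$ and $\partial_t$, and the function $c(t)$.
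\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{mo} has $\dd c$ in place of $2\,\dd c$. With the normalization \eqref{lck} the Lee form of the model is $2\,\dd c$, in agreement with the computation preceding Lemma 3.4 of that paper.
\end{remark}

\begin{example}[{\cite{mo}}]
If $N$ is a compact K\"ahler manifold and $c$ has period $T>0$, then \eqref{model} defines an lcK structure on $(\R/\Z)\times(\R/T\Z)\times N$ for which $\partial_s$ is parallel. It is of type (ii), and it is K\"ahler only when $c$ is constant.
\end{example}

\end{document}
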